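\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CN}{C_{\mathrm{NSI}}}

\begin{document}

\title{Capacity Theorems for State-Dependent Channels with a Large Unknown Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the asynchronous Gel'fand-Pinsker channel the encoder knows the state sequence, but not the delay with which it reaches the channel. We study the capacity as the number of possible delays grows. The main result is a single-letter upper bound for every finite channel. It rests on a regularity lemma for entropy, which makes the input and the state of an arbitrary code almost conditionally independent. Together with an achievable rate that does not depend on the number of delays, this method gives the exact limiting capacity of the binary adder channel, of modulo-additive channels with uniform state and erasures, and of an open set of channels for which the side information becomes worthless. For the binary symmetric channel we find the value of the side information within a factor of two at every bias, and to first order when the state is sparse. Finally, we find the limiting capacity of the Gaussian channel exactly when $\mathrm{INR}\le 1+\mathrm{SNR}$, and within a quarter of a bit otherwise.
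\end{abstract}

\begin{IEEEkeywords}
Asynchronism, channel capacity, compound channel, converse, dirty paper coding, Gel'fand-Pinsker channel, regularity lemma.
\end{IEEEkeywords}

\section{Introduction}

The study of channels whose state is known to the encoder began with Shannon \cite{Shannon}, who treated causal knowledge. Gel'fand and Pinsker \cite{GP} found the capacity under non-causal knowledge, and Costa \cite{Costa} showed that known Gaussian interference costs nothing. These results require the encoder to know which state symbol will meet which input symbol. A cognitive radio or a cooperating base station may know an interfering signal exactly and still not know when it arrives at the receiver.

Yemini, Somekh-Baruch and Leshem \cite{YSL} modeled this situation by the asynchronous Gel'fand-Pinsker (AGP) channel, in which the delay is one of $D$ values, and asked whether such side information is useful. They obtained achievable rates by time sharing among the delays and by adapting the compound channel schemes of \cite{PS,NEC}. Their time sharing rate falls to the capacity without side information as $D$ grows. On the converse side, they applied the two-receiver result of Khisti, Erez, Lapidoth and Wornell \cite{KELW} to a binary example with two delays. Related Gaussian models, with an unknown phase or gain in place of a delay, were bounded in \cite{GS,KS,RS}.

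A comparison of two delays cannot show what is lost when there are many. Standard single-letterization also runs into a difficulty. Its auxiliary variables contain past outputs and therefore depend on the delay, so they do not express the fact that one input must serve all delays. To our knowledge, no single-letter converse that uses this fact has been available for general channels.

In this paper we prove such a converse for the limit $C_\infty$ of the capacity as $D\to\infty$, and we determine $C_\infty$ in several cases. The table compares it with the capacity $\CN$ without side information and with the synchronous capacity $C_{GP}$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c}
Channel & $\CN$ & $C_\infty$ & $C_{GP}$\\ \hline
Binary adder, uniform state & $1/2$ & $3/4$ & $1$\\
Binary XOR, uniform state, erasure probability $e$ & $0$ & $\frac12(1-e)^2$ & $1-e$\\
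Gaussian, $Q\le1$ & $\frac12\log\frac{1+P+Q}{1+Q}$ & $\frac12\log\frac{1+P+Q}{1+Q}$ & $\frac12\log(1+P)$\\
Gaussian, $1\le Q\le 1+P$ & $\frac12\log\frac{1+P+Q}{1+Q}$ & $\frac12\log\frac{1+P+Q}{2\sqrt Q}$ & $\frac12\log(1+P)$
\end{tabular}
\end{center}

The question of usefulness has two different answers. If the capacity without side information is zero and the synchronous capacity is positive, then the capacity stays bounded away from zero however many delays there are. In contrast, if a noisy channel depends only weakly on its state, then $C_\infty=\CN$ exactly. We do not obtain a formula for $C_\infty$ for every channel.

Our main tool, Lemma \ref{lem:reg}, is related to the pinning lemma \cite{Montanari,RT} and to regularity lemmas for entropy and for probability measures \cite{Tao,BC}. What is needed here in addition is almost complete independence on sets that contain arithmetic progressions, since a delay acts along a progression. The proof uses the derivative formula behind the area theorem \cite{AKB} and the concavity of multilinear extensions \cite{CCPV}. Our coding scheme reverses blocks in time, a device used against unknown delays in space-time coding \cite{LP,LX}. We claim no novelty for that device, nor for the noiseless modulo-additive channel with uniform state, whose converse is contained in \cite{KELW}.

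Section \ref{sec:models} defines the models. Section \ref{sec:agp} presents the general bounds and their first applications. Sections \ref{sec:erasure} and \ref{sec:gauss} treat the erasure and Gaussian channels, and Section \ref{sec:concl} concludes. The longer proofs appear in the appendices.

\section{Channel Models and Definitions}\label{sec:models}

Logarithms are to base $2$ unless stated otherwise. We write $h_2$ for the binary entropy function, $h$ for differential entropy, $\KL$ for relative entropy, and $a*b=a(1-b)+b(1-a)$. The mutual information of a channel $T$ with input law $\nu$ is $I(\nu,T)$. The \emph{total correlation} of a family of random variables is the sum of their entropies minus their joint entropy. Conditioning on the variables in a random set includes conditioning on the set, so that $H(\xi_A)$ means $H(\xi_A|A)$ when $A$ is random.

\subsection{The AGP Channel}

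Let $W(y|x,s)$ be a channel with finite alphabets, and let $(S_j)_{j\in\mathbb Z}$ be i.i.d.\ with a law $P_S$ of full support. The message $M$ is uniform on $2^{nR}$ values and independent of the states. The encoder forms $X^n$ from $(M,S_1,\dots,S_n)$, possibly at random. Under delay $d$, the outputs are drawn independently according to
\[
Y_j\sim W(\cdot\,|X_j,S_{j+d}),\qquad j=1,\dots,n.
\]
This is the model of \cite{YSL}, with the states indexed as the encoder sees them. A rate is achievable if there are codes whose average error probability tends to zero for every $d$ in a given set $\mathcal D$. Neither terminal is told $d$, although our converses also hold if the decoder is.

\subsection{The Gaussian Case}

Here $Y_j=X_j+S_{j+d}+Z_j$, where the $S_j\sim\mathcal N(0,Q)$ and $Z_j\sim\mathcal N(0,1)$ are all independent, $Q>0$, and $\E\|X^n\|^2\le nP$.

\subsection{The Set of Possible Delays}

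As in \cite{YSL}, $\mathcal D$ consists of $D$ consecutive integers. A translation of $\mathcal D$ is absorbed by padding the codeword with a bounded number of symbols, so we take $\mathcal D=\{0,\dots,D-1\}$. The capacity $C_D$ is nonincreasing in $D$, and $C_1=C_{GP}$. We define
\[
C_\infty=\lim_{D\to\infty}C_D\ \ge\ \CN .
\]
The block length tends to infinity before $D$ does.

\section{The AGP Channel}\label{sec:agp}

\subsection{An Achievable Rate}

\begin{theorem}\label{thm:lower}
Let $V,V'\sim P_V$ and $S,S'\sim P_S$ be independent, and let $f:\mathcal V\times\mathcal S\to\mathcal X$. Given these variables, draw independently
\[
Y\sim W(\cdot\,|f(V,S'),S),\qquad Y'\sim W(\cdot\,|f(V',S),S').
\]
Then, for every $D$,
\begin{equation}\label{eq:lower}
C_D\ \ge\ I(V;Y)+\tfrac12 I(Y;Y'|V,V').
\end{equation}
The same holds for the Gaussian channel if $\E f(V,S)^2<P$.
\end{theorem}

The encoder pairs blocks, and precodes each block with the states of its partner in reverse order. Whatever the delay, the outputs then fall into pairs distributed as $(Y,Y')$. The pairing itself also carries part of the message. The proof is in Appendix \ref{app:lower}.

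\subsection{An Upper Bound}

Write the channel as
\begin{equation}\label{eq:factor}
W(y|x,s)=\sum_z T(z|x)\,W'(y|z,s)
\end{equation}
for channels $T$ and $W'$ with finite alphabets. The choice $Z=X$ is always possible.

\begin{theorem}\label{thm:upper}
For every factorization \eqref{eq:factor}, every $\lambda\ge0$, and every law $q$ of full support on $\mathcal Y$,
\begin{equation}\label{eq:upper}
C_\infty\le\max_{P_X,\;P_{U|S}}\Big\{I(U;Y)+\KL(P_Y\|q)+\lambda\big[I(X;Z)-I(U;S)\big]\Big\},
\end{equation}
where the joint law is $P_X(x)P_S(s)P_{U|S}(u|s)T(z|x)W'(y|z,s)$. In particular, $X$ is independent of $(S,U)$.
\end{theorem}

By the support lemma, $|\mathcal U|\le|\mathcal S|$ suffices. The bound expresses two facts. First, the encoder cannot correlate an input with the state that it meets. Second, any description $U$ of the state that helps the receiver must be carried by the inputs, and $\lambda$ is the multiplier of this constraint.

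The proof reveals the inputs and states to the decoder one group at a time. The groups are chosen so that each is almost a family of independent variables, given what has already been revealed. The same revealed information then serves many delays. The groups are constructed in Appendix \ref{app:reg}, and Theorem \ref{thm:upper} is proved in Appendix \ref{app:upper}.

\subsection{When Is Asynchronous Side Information Useful?}

\begin{corollary}\label{cor:pos}
For every finite channel, $C_\infty>0$ if and only if $C_{GP}>0$.
\end{corollary}
\begin{IEEEproof}
Only the case $\CN=0<C_{GP}$ needs proof. There are then $x_0,x_1,y$ such that $g(s)=W(y|x_1,s)-W(y|x_0,s)$ has mean zero but is not identically zero. Take $V$ constant, and let $f(s)=x_{\phi(s)}$, where $\phi$ is the indicator of $\{g>0\}$. With $w(s)=W(y|x_0,s)$, we have $\Pr(Y=y)=\E w$ and
\[
\Pr(Y=Y'=y)=\E\big[(w(S)+\phi(S')g(S))(w(S')+\phi(S)g(S'))\big]=(\E w)^2+(\E g\phi)^2 .
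\]
Since $\E g\phi>0$, the outputs are dependent, and \eqref{eq:lower} is positive.
\end{IEEEproof}

Let $\bar W(y|x)=\sum_sP_S(s)W(y|x,s)$, and put
\[
\tau=\tfrac12\min_{x,y}\bar W(y|x),\qquad \theta=\min_{x\ne x'}\|\bar W(\cdot|x)-\bar W(\cdot|x')\|_1 .
\]

\begin{corollary}\label{cor:weak}
Suppose that $\tau,\theta>0$, and let $\lambda=\theta^2/(8\ln(|\mathcal X|/\tau))$. If
\[
\max_{x,s,y}|W(y|x,s)-\bar W(y|x)|\le\min\{\tau,\lambda/|\mathcal Y|\},
\]
then $C_\infty=\CN$.
\end{corollary}
\begin{IEEEproof}
All entries of $W$ are at least $\tau$, so \eqref{eq:factor} holds with
\[
T(z|x)=(1-\tau)\mathbf 1_{\{z=x\}}+\frac{\tau}{|\mathcal X|},\qquad
W'(y|z,s)=\frac{W(y|z,s)-\frac{\tau}{|\mathcal X|}\sum_xW(y|x,s)}{1-\tau}.
\]
Let $\beta=1-\sum_xP_X(x)^2$. In nats, convexity of relative entropy gives $I(X;Z)\le\beta\ln(|\mathcal X|/\tau)$. Pinsker's inequality and the triangle inequality give $I(X;Y)\ge\beta\theta^2/8$. Hence $\lambda I(X;Z)\le I(X;Y)$.

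Any two rows of the channel from $S$ to $Y$ are within total variation distance $\lambda$. Such a channel contracts relative entropy by the factor $\lambda$ \cite{Cohen}, so $I(U;Y)\le\lambda I(U;S)$. Take $q$ to be the capacity-achieving output law of $\bar W$. The objective in \eqref{eq:upper} is then at most $I(X;Y)+\KL(P_Y\|q)\le\CN$.
\end{IEEEproof}

These channels contain an open set, and synchronous side information can help on them. For example, let $S=\pm1$ be uniform, let $\bar W$ be binary symmetric with crossover probability $1/4$, and let $W(1|x,s)=\bar W(1|x)+\delta s$ for a small $\delta>0$. The choice $\Pr(X=1|s)=\frac12+\epsilon s$ gives
\[
C_{GP}\ge I(X;Y)-I(X;S)=1-h_2(\tfrac14-2\epsilon\delta)-O(\epsilon^2),
\]
which exceeds $\CN$ for small $\epsilon>0$.

\subsection{An Example - The Binary Adder AGP Channel}

Let $Y=X+S\in\{0,1,2\}$, where $X$ and $S$ are binary and $S$ is uniform. Here $\CN=1/2$ and $C_{GP}=1$.

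\begin{theorem}\label{thm:adder}
The binary adder AGP channel has $C_\infty=3/4$.
\end{theorem}
\begin{IEEEproof}
Take $V$ constant and $f(s)=s$ in Theorem \ref{thm:lower}. Then $Y=Y'=S+S'$, and the rate is $\frac12H(S+S')=3/4$.

For the converse, let $A$ and $B$ be independent bits with means $a$ and $b$. The inequalities $4t(1-t)\le h_2(t)\le2\sqrt{t(1-t)}$ give
\[
H(A|A+B)\le2\sqrt{a(1-a)b(1-b)}\le a(1-a)+b(1-b)\le\tfrac14\big(H(A)+H(B)\big).
\]
Hence $H(A+B)\ge\frac34(H(A)+H(B))$. Apply Theorem \ref{thm:upper} with $Z=X$, $\lambda=3/4$ and $q=(\frac14,\frac12,\frac14)$. Since $\Pr(Y=1)=1/2$ for every $P_X$, the objective equals
\[
\tfrac32-H(Y|U)+\tfrac34\big[H(X)+H(S|U)-1\big]\le\tfrac34 .
\]
\end{IEEEproof}

\subsection{An Example - The Binary Symmetric AGP Channel}

Let $Y=X\oplus S$ with $S\sim\mathrm{Bernoulli}(p)$ and $0<p\le1/2$. Here $\CN=1-h_2(p)$, and the formula of \cite{KELW} gives $C_2=1-\frac12h_2(p)$. For two delays, time sharing achieves
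\[
R_l(p)=1-\tfrac12h_2(p*p),
\]
which is below $C_2$ when $p<1/2$ \cite{YSL}. The next theorem shows that this rate is the relevant one for many delays.

\begin{theorem}\label{thm:bsc}
For every $p\in(0,1/2]$,
\[
R_l(p)-\CN\ \le\ C_\infty-\CN\ \le\ 2\big(R_l(p)-\CN\big).
\]
As $p\to0$, both $R_l(p)-\CN$ and $C_\infty-\CN$ equal $(1+o(1))\,p$.
\end{theorem}

Thus a sparse state that is known up to two delays is worth about $\frac12p\log\frac1p$ bits per symbol. With many delays, it is worth one bit per nonzero state symbol.

\begin{IEEEproof}
Take $V$ uniform and $f(v,s)=v\oplus s$. Then \eqref{eq:lower} equals $1-h_2(p*p)+\frac12h_2(p*p)=R_l(p)$.

For $a,b\in[0,1/2]$, let $F(a,b)=h_2(a)+h_2(b)-h_2(a*b)$. This is $H(A|A\oplus B)$ for independent bits with means $a$ and $b$, and it is nondecreasing in each argument. Note that $R_l(p)-\CN=\frac12F(p,p)$.

Mrs.\ Gerber's lemma \cite{WZ} states that $\alpha\mapsto h_2(h_2^{-1}(\alpha)*a)$ is convex. Hence $H(Y|U)\ge h_2(a*b)$, where $h_2(a)=H(X)$ and $h_2(b)=H(S|U)$, so that $b\le p$. Theorem \ref{thm:upper}, with $Z=X$, uniform $q$ and multiplier $1-\mu$, now gives for every $\mu\in[0,1]$
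\begin{equation}\label{eq:bsc}
C_\infty-\CN\le\mu h_2(p)+\max_{a\le1/2,\ b\le p}\big\{F(a,b)-\mu[h_2(a)+h_2(b)]\big\}.
\end{equation}
The function $\alpha\mapsto F(h_2^{-1}(\alpha),p)$ is concave. Let $\mu\in[0,1]$ be its slope at $\alpha=h_2(p)$. Then $F(a,b)\le F(p,p)+\mu[h_2(a)-h_2(p)]$, so \eqref{eq:bsc} is at most $F(p,p)$.

Now let $p\to0$ and $L=\log(1/p)$. If $a\ge pL^2$, then $F(a,b)\le h_2(p)=O(L^{-2})h_2(a)$. If $a\le pL^2$, conditioning on the value of $A\oplus B$ gives, uniformly in $a$ and $b$,
\[
F(a,b)\le a+b+h_2(ab)=(1+o(1))(a+b),
\]
whereas $h_2(a)+h_2(b)\ge(1-o(1))(a+b)L$. So the maximum in \eqref{eq:bsc} is zero for some $\mu=(1+o(1))/L$, and $C_\infty-\CN\le(1+o(1))p$. A direct expansion gives $\frac12F(p,p)=(1+o(1))p$.
\end{IEEEproof}

\section{The Additive AGP Channel with Erasures}\label{sec:erasure}

Let $\mathcal X=\mathcal S=\mathcal G$ be a finite abelian group, and let $S$ be uniform. The output is $X+S$ with probability $1-e$, and an erasure otherwise. Here $\CN=0$ and $C_{GP}=(1-e)\log|\mathcal G|$.

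\begin{theorem}\label{thm:erasure}
The additive AGP channel with erasures has
\[
C_\infty=\tfrac12(1-e)^2\log|\mathcal G| .
\]
\end{theorem}

For achievability, take $V$ uniform and $f(v,s)=v+s$ in Theorem \ref{thm:lower}. Given $(V,V')$, each unerased output determines the uniform variable $S+S'$. Hence $I(Y;Y'|V,V')=(1-e)^2\log|\mathcal G|$.

The converse refines the proof of Theorem \ref{thm:upper}. It follows the entropy of the state as the groups of variables are revealed, and obtains a differential inequality. It is given in Appendix \ref{app:erasure}. For $0<e<1$, no bound based on two delays can give this result, since time sharing between two delays achieves $\frac12(1-e)\log|\mathcal G|$.

\section{The Gaussian AGP Channel}\label{sec:gauss}

\begin{theorem}\label{thm:gauss}
For the Gaussian AGP channel,
\[
C_\infty=\begin{cases}
\dfrac12\log\dfrac{1+P+Q}{1+Q}, & Q\le1,\\[3mm]
\dfrac12\log\dfrac{1+P+Q}{2\sqrt Q}, & 1\le Q\le1+P.
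\end{cases}
\]
For $Q>1+P$,
\[
\tfrac14\log(1+P)-\tfrac14\ \le\ C_\infty\ \le\ \tfrac14\log(1+P).
\]
For fixed $P$ and $Q$, each upper bound holds for $C_D$ up to an additive term $O(D^{-1/2}\log D)$.
\end{theorem}

In particular, the side information is worthless in the limit whenever the interference is no stronger than the noise. The converse replaces the regularity lemma by the Fisher information method of \cite{Stam,CCE}. For dependent summands this method produces a cross term, as in \cite{Johnson}. Here the cross term vanishes on average over the delay. The proof is in Appendix \ref{app:gauss}.

\section{Conclusion}\label{sec:concl}

We proved a single-letter upper bound for every finite AGP channel with many delays. With a delay-independent coding scheme, the method determines the limiting capacity of adder, erasure and weakly state-dependent channels. A Fisher information analogue does the same for the Gaussian channel when $Q\le1+P$.

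Several questions remain open. We have not determined $C_\infty$ for a general channel, nor closed the quarter-bit gap for $Q>1+P$. We conjecture that $C_\infty=R_l(p)$ for the binary symmetric channel at every $p$. Finally, the regularity lemma requires a very large number of delays, so the discrete converses give no useful estimate for small $D$.

\begin{appendices}

\section{}\label{app:lower}

We prove Theorem \ref{thm:lower}, first for a finite output alphabet. Fix $L>2D$ and $K$. A \emph{frame} consists of $2K$ consecutive blocks of length $L$, and $(b,i)$ denotes position $i$ of block $b$.

\textbf{Codebook Generation:} For each message and each frame, draw independently a uniform perfect matching $\pi$ of the blocks and i.i.d.\ symbols $V_{b,i}\sim P_V$.

\textbf{Encoding:} Transmit $X_{b,i}=f(V_{b,i},S_{\pi(b),L+1-i})$.

\textbf{Decoding:} Keep the outputs $Y_{b,i}$ with $i\le L'=L-D$, and call their collection in a frame $\mathbf Y$. They involve only states of that frame. For each $d$, the frames therefore form a memoryless channel from $(\pi,\mathbf V)$ to $\mathbf Y$. Decode as for a finite compound channel. By \cite{BBT}, every rate below $\min_dI_d(\pi,\mathbf V;\mathbf Y)$ per frame is achievable.

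\textbf{Analysis of the Rate:} Fix $d$ and $\pi$. The output $Y_{b,i}$ involves the states $S_{b,i+d}$ and $S_{\pi(b),L+1-i}$. The only other output that involves either of them is $Y_{\pi(b),L+1-i-d}$, which involves both, with their roles exchanged. The kept outputs thus split into independent pairs distributed as $(Y,Y')$, and single outputs distributed as $Y$. There are at least $K(L-2D)$ pairs, so
\[
H(\mathbf Y|\pi,\mathbf V)\le2KL'H(Y|V)-K(L-2D)\,I(Y;Y'|V,V').
\]

Each kept block has law $P_Y^{L'}$, and given $\pi$ the $K$ pairs of blocks are independent. Hence the empirical law of the $2K$ blocks converges in probability to $P_Y^{L'}$ as $K\to\infty$. Since $\pi$ is uniform, the blocks are exchangeable. Given their empirical law, all arrangements are therefore equally likely. Counting arrangements gives
\[
H(\mathbf Y)\ge2KL'H(Y)-o(K).
\]
Subtract the two bounds, divide by $2KL$, and let $K\to\infty$ and then $L\to\infty$. This proves \eqref{eq:lower}.

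For the Gaussian channel, quantize the outputs and refine the quantizer. Both terms of \eqref{eq:lower} converge to their unquantized values. The random coding argument applies to any input alphabet. Because $\E f^2<P$, the random codebook meets the power constraint with probability tending to one.

\section{}\label{app:reg}

We state and prove the regularity lemma. Consider a set of $N$ \emph{sites} of the form $\mathcal B\times\{0,\dots,\ell-1\}^k$, with $\mathcal B$ finite. Each site $\omega$ carries a random variable $\xi_\omega$, and $M$ is a further random variable. For $I\subseteq\{1,\dots,k\}$, an \emph{$I$-cell} is a set obtained from one site by letting the coordinates in $I$ vary. The $I$-cells partition the sites.

Given a set of directions $J$, assign to each $J$-cell $c$ an independent uniform time $\tau_c\in[0,1]$. Let $\F_c(t)$ consist of $M$, the times of the other cells, and the variables of those other cells whose times are below $t$.

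\begin{lemma}\label{lem:reg}
For every $\epsilon\in(0,1)$ and $\kappa>0$ there is $k$ with the following property. For all $\mathcal B$, $\ell$, $M$ and $(\xi_\omega)$ with $H(\xi_\omega)\le\kappa$, there are a nonempty $J\subseteq\{1,\dots,k\}$ and random subsets $P_c$ of the $J$-cells such that
\begin{equation}\label{eq:reg}
\sum_c\sum_{\omega\in c}\int_0^1H\big(\xi_\omega\,\big|\,\F_c(t),\xi_{P_c}\big)\,dt\ \le\ H(\xi|M)+\epsilon N .
\end{equation}
The sets $P_c$ are independent of $(M,\xi,\tau)$, and each site of $c$ lies in $P_c$ with probability at most $\epsilon$.
\end{lemma}

\begin{IEEEproof}
Suppose that disjoint groups of variables are kept independently, group $i$ with probability $\theta_i$. Let $F(\theta)$ be the entropy of the kept variables, given some fixed side information. Then $F$ is affine in each $\theta_i$. The derivative $\partial F/\partial\theta_i$ is the entropy of group $i$ given the other kept groups, and it is nonincreasing in the other $\theta_j$. Hence $F$ is concave along every direction with nonnegative entries. We use two consequences.
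\begin{itemize}
\item[(F1)] If all $\theta_i$ equal $u$, then $\sum_iH(\text{group }i\,|\,\text{other kept groups})\le F/u$.
\item[(F2)] Arrange the groups in bundles. Let each bundle independently draw a random probability with mean $t$, and use it for all its groups. The resulting entropy is at most $F(t,\dots,t)$, by Jensen's inequality applied to one bundle at a time.
\end{itemize}

\textbf{Step 1: Choice of the directions.}
Let $\Phi_I(t)=H(\xi_A|M)/N$, where $A$ contains each $I$-cell independently with probability $t$. This function is concave, with values in $[0,\kappa]$. By (F2), $\Phi_I\ge\Phi_J$ whenever $I\subseteq J$. Also,
\begin{equation}\label{eq:area}
N\Phi_J'(t)=\sum_cH(\xi_c|\F_c(t)),\qquad N\Phi_J(1)=H(\xi|M).
\end{equation}

Take $k=2^s$ with $s\ge2$. Let $a_r$ be the average of $\int_0^1\Phi_I$ over the sets $I$ of size $r$. Since $a_r$ is nonincreasing, some $r\in\{1,2,4,\dots,k/2\}$ has $a_r-a_{2r}\le\kappa/s$. Averaging over disjoint pairs, we find disjoint $I_1,I_2$ of size $r$ such that $J=I_1\cup I_2$ satisfies
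\[
\int_0^1(\Phi_{I_i}-\Phi_J)\,dt\le\eta:=2\kappa/s,\qquad i=1,2 .
\]
Inside a $J$-cell, call the $I_1$-cells \emph{rows} and the $I_2$-cells \emph{columns}. Each row meets each column in exactly one site.

For sets $A,B$ specified in each $J$-cell $c$, write
\[
\HH(A|B)=\frac1N\sum_c\int_0^1H(\xi_A|\xi_B,\F_c(t))\,dt .
\]
By \eqref{eq:area}, the whole cell has $\HH(c)=\bar e:=H(\xi|M)/N$.

\textbf{Step 2: Random rows and columns carry their proportional share.}
Fix $i\in\{1,2\}$, and let $A$ contain each $I_i$-cell of $c$ independently with probability $u$. We claim that
\begin{equation}\label{eq:share}
\HH(A)\le u\bar e+\chi,\qquad \chi:=2\sqrt{\eta\kappa}.
\end{equation}
Let $\Psi(t)=N^{-1}\sum_cH(\xi_A|\F_c(t))$, let $\gamma=\sqrt{\eta/\kappa}$, and take $t\le1-\gamma$. Keep a $J$-cell entirely if $\tau_c<t$, keep its subset $A$ if $t\le\tau_c<t+\gamma$, and drop it otherwise.

By the chain rule, the normalized entropy of the kept variables given $M$ is at least $\Phi_J(t)+\gamma\Psi(t+\gamma)$. Indeed, each partly kept cell is conditioned on no more than $\F_c(t+\gamma)$. By (F2), the same entropy is at most $\Phi_{I_i}(t+\gamma u)$. Concavity of $\Phi_J$ now gives
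\[
\gamma\Psi(t+\gamma)\le\gamma u\,\Phi_J'(t)+(\Phi_{I_i}-\Phi_J)(t+\gamma u).
\]
Integrate over $[0,1-\gamma]$, and use $\Psi\le\kappa$ on $[0,\gamma]$. We obtain $\HH(A)\le u\bar e+\eta/\gamma+\gamma\kappa$, which is \eqref{eq:share}.

\textbf{Step 3: The rows are almost independent.}
Let $R$ contain each row independently with probability $u$. By (F1) and \eqref{eq:share},
\[
\sum_{\text{rows }\varrho}\HH(\varrho|R)\le\bar e+\chi/u .
\]
Moreover, $\HH(c|R)\ge\bar e-u\kappa$. The total correlation of the rows given $R$ is therefore at most $\zeta:=\chi/u+u\kappa$.

\textbf{Step 4: The sites are almost independent.}
Let $C$ contain each column independently with probability $w$, independently of $R$. Total correlation cannot increase when each row is replaced by a part of itself. Hence, by \eqref{eq:share},
\[
\sum_\varrho\HH(\varrho\cap C|R)\le\HH(C|R)+\zeta\le w\bar e+\chi+\zeta .
\]
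The set $\varrho\cap C$ contains each site of $\varrho$ independently with probability $w$. Applying (F1) in each row and then conditioning further, we get
\[
\sum_{\omega\in c}\HH(\omega|R\cup C)\le\bar e+(\chi+\zeta)/w .
\]
Set $P_c=R\cup C$, $w=\epsilon/2$ and $u=\min\{\epsilon/2,\epsilon^2/(4\kappa)\}$. Choose $s$ so large that $(\chi+\chi/u)/w\le\epsilon/2$. Then \eqref{eq:reg} follows.
\end{IEEEproof}

\section{}\label{app:upper}

We prove Theorem \ref{thm:upper}. Let $\kappa=\log\max\{|\mathcal Z|,|\mathcal S|,2\}$. Fix $\epsilon\in(0,1)$ and an integer $m\ge2$. Let $\ell=m^2$, take $k$ from Lemma \ref{lem:reg}, and suppose that $D>\ell^k$. We write $\delta$ for any quantity that tends to zero as $\epsilon\to0$ and $m\to\infty$, uniformly over $n$ and over codes.

Consider a code of length $n$. After padding, we may assume that $\ell^k$ divides $n$. Generate $Z^n$ from $X^n$ through $T$, and generate $Y_j$ from $(Z_j,S_{j+d})$ through $W'$. The joint law of $(M,S^n,X^n,Z^n)$ does not depend on $d$.

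\textbf{Step 1: Placing the code on a grid.}
Write $j-1=b\ell^k+\sum_{i=1}^ka_i\ell^{i-1}$ with digits $0\le a_i<\ell$. Use sites $(b,\sigma,a)$, where $\sigma\in\{0,1\}$ and $(b,\sigma)$ is the $\mathcal B$-coordinate. Place $Z_j$ at the site with $\sigma\equiv\sum_ia_i\pmod 2$, and place $S_j$ at the other site with the same $(b,a)$. There are $N=2n$ sites.

Apply Lemma \ref{lem:reg} and choose $i\in J$. Consider the $m$ delays
\[
\mathcal D^*=\{\ell^{i-1},\,3\ell^{i-1},\,\dots,\,(2m-1)\ell^{i-1}\}\subseteq\mathcal D .
\]
Call $j$ \emph{good} if $a_i\le\ell-2m$. All but at most $2n/m$ positions are good. If $j$ is good and $d\in\mathcal D^*$, then adding $d$ changes only digit $i$, and changes its parity. Therefore \emph{$Z_j$ and $S_{j+d}$ lie in the same cell}.

Let $\Gamma_c=(\tau_c,\F_c(\tau_c),\xi_{P_c})$. This variable does not depend on $d$. By \eqref{eq:area},
\begin{equation}\label{eq:chain}
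\sum_cH(\xi_c|\Gamma_c)\ge H(\xi|M)-\epsilon\kappa N .
\end{equation}
Together with \eqref{eq:reg}, this gives
\begin{equation}\label{eq:tc}
\sum_c\Big[\sum_{\omega\in c}H(\xi_\omega|\Gamma_c)-H(\xi_c|\Gamma_c)\Big]\le\delta n .
\end{equation}

Let $\nu_j$ be the conditional law of $X_j$ given $\Gamma_c$, where $c$ contains $Z_j$. Let $\mu_j$ be the conditional law of $S_j$ given $\Gamma_c$, where $c$ contains $S_j$. Unless the site of $Z_j$ lies in $P_c$, the conditional law of $Z_j$ is $\nu_jT$. Write $W_{\nu\mu}=\sum_{x,s}\nu(x)\mu(s)W(\cdot|x,s)$.

\textbf{Step 2: Bounding the rate.}
Fix $d\in\mathcal D^*$. Let $Y_G$ denote the outputs at good positions, and let $Y_c$ denote those among them for which $Z_j$ lies in $c$. Order the cells by their times. The outputs of earlier cells are generated from the variables of those cells and independent noise. Hence
\[
H(Y_G|M)\ge\sum_cH(Y_c|\Gamma_c).
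\]
The entries of $Y_c$ are generated independently from disjoint pairs of sites of $c$. By \eqref{eq:tc} and data processing, their conditional total correlations sum to at most $\delta n$. We also have $H(Y_G)\le\sum_{j\text{ good}}\E\log(1/q(Y_j))$. Fano's inequality now yields
\[
nR\le\sum_{j\text{ good}}\E\,\KL(P_{Y_j|\Gamma_c}\|q)+\delta n+o(n).
\]

Inequality \eqref{eq:tc} also implies that $\sum_{j\text{ good}}I(Z_j;S_{j+d}|\Gamma_c)\le\delta n$. Each site lies in $P_c$ with probability at most $\epsilon$. Thus Pinsker's and Jensen's inequalities give
\[
\sum_{j\text{ good}}\E\,\|P_{Y_j|\Gamma_c}-W_{\nu_j\mu_{j+d}}\|_1\le\delta n .
\]
Since $\KL(\cdot\|q)$ is bounded and uniformly continuous,
\begin{equation}\label{eq:rate}
nR\le\sum_{j\text{ good}}\E\,\KL(W_{\nu_j\mu_{j+d}}\|q)+\delta n+o(n).
\end{equation}

\textbf{Step 3: The inputs pay for what is learned about the state.}
Since $M$ is independent of the states,
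\[
H(\xi|M)=H(S^n)+H(Z^n|S^n,M)\ge nH(P_S)+\sum_jH(Z_j|X_j).
\]
Furthermore, $H(Z_j|\Gamma_c)-H(Z_j|X_j)\le\E I(\nu_j,T)$. Combining these two inequalities with \eqref{eq:chain} and subadditivity of entropy, we obtain
\[
\sum_j\E I(\nu_j,T)\ \ge\ \sum_j\big[H(P_S)-\E H(\mu_j)\big]-\delta n .
\]
The terms in the right-hand sum are nonnegative, and those on the left are at most $\kappa$. Therefore
\begin{equation}\label{eq:budget}
\sum_{j\text{ good}}\E\big[I(\nu_j,T)-H(P_S)+H(\mu_{j+d})\big]\ge-\delta n .
\end{equation}

\textbf{Step 4: Averaging over the delay.}
Define the bounded function
\[
\psi(\nu,\mu)=\KL(W_{\nu\mu}\|q)+\lambda\big[I(\nu,T)-H(P_S)+H(\mu)\big].
\]
Add $\lambda$ times \eqref{eq:budget} to \eqref{eq:rate}, and average over $\mathcal D^*$. This gives
\begin{equation}\label{eq:avg}
nR\le\sum_{j\text{ good}}\E\Big[\frac1m\sum_{d\in\mathcal D^*}\psi(\nu_j,\mu_{j+d})\Big]+\delta n+o(n).
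\end{equation}

Let $B$ be the right side of \eqref{eq:upper}. Identifying $\mu$ with the law of $S$ given $U$ shows that $B$ is the maximum of $\E\psi(\nu,\mu)$ over fixed $\nu$ and random $\mu$ with mean $P_S$.

Suppose instead that $\mu$ has mean $\bar\mu$. With $\gamma=\max_s(1-P_S(s)/\bar\mu(s))^+$, there is a law $\mu'$ such that $P_S=(1-\gamma)\bar\mu+\gamma\mu'$. Thus $(1-\gamma)\E\psi(\nu,\mu)+\gamma\psi(\nu,\mu')\le B$. Since $\gamma\le\|\bar\mu-P_S\|_1/\min_sP_S(s)$, we get
\[
\E\psi(\nu,\mu)\le B+K\|\bar\mu-P_S\|_1,\qquad K=\frac{2\|\psi\|_\infty}{\min_sP_S(s)} .
\]

Apply this to the inner average in \eqref{eq:avg}. All the $\mu_{j+d}$ in it are conditioned on the same $\Gamma_c$. Their mean $\bar\mu$ is therefore the conditional expectation of the empirical law of $m$ i.i.d.\ states. Hence $\E\|\bar\mu-P_S\|_1\le\sqrt{|\mathcal S|/m}$.

We conclude that $C_D\le B+\delta$ for $D>\ell^k$. Letting $\epsilon\to0$ and $m\to\infty$ proves the theorem.

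\section{}\label{app:erasure}

We prove the converse part of Theorem \ref{thm:erasure}. Take logarithms to base $|\mathcal G|$, and put $\rho=1-e$. Use Step 1 of Appendix \ref{app:upper} with $Z=X$ and $\kappa=1$, and fix one $d\in\mathcal D^*$.

Let $X_c$ and $S_c$ be the inputs and the states in cell $c$. Let $N_c$ consist of the sums $N_j=X_j+S_{j+d}$ for which $j$ is good and $X_j$ lies in $c$. Define
\[
x(t)=\frac1n\sum_cH(X_c|\F_c(t)),\qquad s(t)=\frac1n\sum_cH(S_c|\F_c(t)),\qquad G(t)=\int_0^t\max\{x(u),s(u)\}\,du .
\]

\textbf{Step 1: The rate is at most $\rho-G(\rho)$.}
Let $A$ be the set of good unerased positions. Fano's inequality gives
\[
nR\le\rho n-H(N_A|M)+\delta n+o(n).
\]
By (F2), this entropy can only decrease if the sums are erased a whole cell at a time. The derivative formula of Appendix \ref{app:reg}, followed by further conditioning, then gives
\[
H(N_A|M)\ge\sum_c\int_0^\rho H(N_c|\F_c(t))\,dt .
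\]

Given $X_c$, the sums $N_c$ determine $S_c$, and given $S_c$ they determine $X_c$. In each case there are at most $2n/m$ exceptional symbols over all cells. Therefore
\[
\frac1n\sum_cH(N_c|\F_c(t))\ge\max\{x(t),s(t)\}-\frac1n\sum_cI(X_c;S_c|\F_c(t))-\frac2m .
\]
For each cell,
\[
I(X_c;S_c|\F_c(t))\le2H(\xi_{P_c})+\sum_{\omega\in c}H(\xi_\omega|\F_c(t),\xi_{P_c})-H(\xi_c|\F_c(t)).
\]
By \eqref{eq:reg} and \eqref{eq:area}, the right side, summed over $c$ and integrated over $[0,1]$, is at most $3\epsilon N$. Hence
\begin{equation}\label{eq:er}
R\le\rho-G(\rho)+\delta+o(1).
\end{equation}

\textbf{Step 2: A differential inequality.}
The states have entropy $n$ given $M$. Describe them by first giving all variables of the cells with $\tau_c<t$, and then the states of the remaining cells.

By \eqref{eq:area}, the first part has entropy at most $n\int_0^t(x(u)+s(u))\,du\le2nG(t)$. A cell remains with probability $1-t$, so the second part has conditional entropy at most $n(1-t)s(t)$. Thus
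\[
1\le2G(t)+(1-t)G'(t),\qquad\text{that is,}\qquad\frac{d}{dt}\,\frac{G(t)}{(1-t)^2}\ge\frac1{(1-t)^3}.
\]
Since $G(0)=0$, integration gives $G(t)\ge t-t^2/2$ for $t<1$, and by continuity also for $t=1$. Substituting in \eqref{eq:er} yields $R\le\rho^2/2+\delta+o(1)$, as required.

\section{}\label{app:gauss}

\begin{IEEEproof}[Proof of the Achievability Part of Theorem \ref{thm:gauss}]
The rate \eqref{eq:lower} equals $h(Y)-\frac12h(Y,Y'|V,V')$. By continuity in the parameters, we may meet the power constraint with equality.

Let $f(v,s)=v+\alpha s$, with $V\sim\mathcal N(0,P-\alpha^2Q)$. Then $Y$ has variance $1+P+Q$. Given $(V,V')$, the covariance matrix of $(Y,Y')$ has determinant
\[
\big(1+(1+\alpha^2)Q\big)^2-4\alpha^2Q^2 .
\]
For $Q\le1$, take $\alpha=0$. For $1\le Q\le1+P$, take $\alpha^2=1-1/Q$, which makes the determinant $4Q$. These choices give the stated rates.

For $Q>1+P$ we use the lattice strategies of \cite{ESZ,PZEK}. Running $k$ frames in parallel, we may apply Theorem \ref{thm:lower} with letters in $\mathbb R^k$. Let $\Lambda$ be a lattice with second moment $P$ per dimension and normalized second moment $G_\Lambda$. Let $V=(V_0,V_1)$, with components independent and uniform on the Voronoi cell. Set
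\[
f(V,s)=[V_0-V_1-\alpha s]\bmod\Lambda,\qquad\alpha=\frac P{1+P}.
\]
The inputs $X,X'$ are independent, uniform on the cell, and independent of $(V_0,V_0')$. Moreover,
\[
\alpha(Y+Y')+V_1+V_1'\equiv V_0+V_0'-(1-\alpha)(X+X')+\alpha(Z+Z')\pmod\Lambda .
\]
The noise on the right has variance $2P/(1+P)$ per dimension. The rate \eqref{eq:lower} is at least
\[
\tfrac12I(V,V';Y,Y')\ge\tfrac12I(V_0,V_0';Y,Y'|V_1,V_1')\ge\frac k4\log\frac{1+P}{2}-\frac k4\log(2\pi eG_\Lambda).
\]
Divide by $k$, and use lattices with $G_\Lambda\to1/(2\pi e)$, which exist by \cite{ZF}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the Converse Part of Theorem \ref{thm:gauss}]
We work in nats, and $X,S,Z$ denote vectors of length $n$. Let $\Pi$ be the cyclic shift, and put $Y_d=X+\Pi^dS+Z$. This vector differs from the true output in fewer than $D$ coordinates. Each of these contributes $O(\log n)$ to the mutual information, so Fano's inequality gives
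\[
nR\le\frac1D\sum_dI(M;Y_d)+o(n).
\]
The matrix $\bar\Pi=\frac1D\sum_d\Pi^d$ has squared Frobenius norm $n/D$. Hence $|\E\langle X,\bar\Pi S\rangle|\le n\sqrt{PQ/D}$, and
\begin{equation}\label{eq:hy}
\frac1D\sum_dh(Y_d)\le\frac n2\ln\Big(2\pi e\big(1+P+Q+2\sqrt{PQ/D}\big)\Big).
\end{equation}

Let $\sigma^2=\min\{1,Q\}$. Split $Z=Z'+Z''$ into independent Gaussian parts, with $Z'$ of variance $\sigma^2$ per coordinate. With independent standard Gaussian vectors $G_1,G_2$, define
\[
\Xi_t=(X+Z'+\sqrt t\,G_1,\ S+\sqrt t\,G_2),\qquad B_d=\frac1{\sqrt2}\,(I\ \ \Pi^d),
\]
\[
\varphi(t)=\frac1D\sum_dh(B_d\Xi_t|M)-\frac12h(\Xi_t|M).
\]

For $t>0$, let $u=(u_1,u_2)$ be the score of $\Xi_t$ given $M$. Its two parts are the conditional expectations of $-(Z'+\sqrt tG_1)/(\sigma^2+t)$ and $-G_2/\sqrt t$. Thus
\[
\E u_1u_1^{\mathsf T}\preceq\frac{I}{\sigma^2+t},\qquad\E u_2u_2^{\mathsf T}\preceq\frac It .
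\]
Since $B_dB_d^{\mathsf T}=I$, the score of $B_d\Xi_t$ given $M$ is $\E[B_du\,|\,B_d\Xi_t,M]$. De Bruijn's identity states that the derivative of the entropy along this flow is half the mean squared score. With the Cauchy--Schwarz inequality, it gives
\[
\varphi'(t)\le\frac1{2D}\sum_d\E\|B_du\|^2-\frac14\E\|u\|^2=\frac12\E\langle u_1,\bar\Pi u_2\rangle\le\frac n{2\sqrt{Dt(\sigma^2+t)}} .
\]

At $t=D$, we have $h(B_d\Xi_t|M)\ge\frac n2\ln(2\pi eD)$. The Gaussian maximum entropy bound on $h(\Xi_t|M)$ then gives $\varphi(D)\ge-n(1+P+Q)/(4D)$. Integrating backwards, we find that for $0<t\le D$,
\[
\varphi(t)\ge-n\epsilon_D,\qquad\epsilon_D=\frac{1+P+Q}{4D}+\frac{\operatorname{arsinh}(\sqrt D/\sigma)}{\sqrt D}.
\]
Also, $h(\Xi_t|M)\ge h(\Xi_0|M)\ge h(S)+h(Z')$. Let $t\downarrow0$. The terms $h(B_d\Xi_t|M)$ are continuous at zero because of the noise $Z'$, and we obtain
\begin{equation}\label{eq:epi}
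\frac1D\sum_dh(X+Z'+\Pi^dS|M)\ge\frac n2\ln\big(2\pi e\cdot2\sigma\sqrt Q\big)-n\epsilon_D .
\end{equation}

If $Q\ge1$, then $Z'=Z$. Subtracting \eqref{eq:epi} from \eqref{eq:hy} gives the bound $\frac12\ln\frac{1+P+Q}{2\sqrt Q}$, up to $O(D^{-1/2}\ln D)$.

If $Q<1$, then $2\sigma\sqrt Q=2Q$. Add $Z''$, which has variance $1-Q$, and apply the conditional entropy power inequality. The map $v\mapsto\ln(e^v+1-Q)$ is increasing, convex and $1$-Lipschitz, so
\[
\frac1D\sum_dh(Y_d|M)\ge\frac n2\ln\big(2\pi e(1+Q)\big)-n\epsilon_D .
\]
Together with \eqref{eq:hy}, this gives the first case of the theorem.

Finally, let $Q>1+P$. As in \cite{RS}, split $S=S^{(1)}+S^{(2)}$ into independent Gaussian parts, with $S^{(1)}$ of variance $1+P$ per coordinate. Then
\[
I(M;Y_d)\le I\big(M,S^{(2)};\,X+\Pi^dS^{(1)}+Z\big).
\]
The proofs of \eqref{eq:hy} and \eqref{eq:epi} apply with $(M,S^{(2)})$ in place of $M$ and with $1+P$ in place of $Q$. The resulting bound is $\frac14\ln(1+P)+O(D^{-1/2}\ln D)$.
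\end{IEEEproof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem{Shannon} C.~E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Develop.}, vol.~2, 1958.

\bibitem{GP} S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, 1980.

\bibitem{Costa} M.~H.~M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.

\bibitem{YSL} M.~Yemini, A.~Somekh-Baruch, and A.~Leshem, ``Asynchronous transmission over single-user state-dependent channels,'' arXiv:1402.1617.

\bibitem{PS} P.~Piantanida and S.~Shamai, ``Capacity of compound state-dependent channels with states known at the transmitter,'' in \emph{Proc. IEEE ISIT}, Seoul, pp.~624--628.

\bibitem{NEC} C.~Nair, A.~El Gamal, and Y.-K. Chia, ``An achievability scheme for the compound channel with state noncausally available at the encoder,'' arXiv:1004.3427.

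\bibitem{KELW} A.~Khisti, U.~Erez, A.~Lapidoth, and G.~W. Wornell, ``Carbon copying onto dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{GS} P.~Grover and A.~Sahai, ``What is needed to exploit knowledge of primary transmissions?'' arXiv:cs/0702071.

\bibitem{KS} D.~T.~H. Kao and A.~Sabharwal, ``An upper bound on the capacity of vector dirty paper with unknown spin and stretch,'' arXiv:1305.3934.

\bibitem{RS} S.~Rini and S.~Shamai, ``The impact of phase fading on the dirty paper channel,'' arXiv:1401.4236.

\bibitem{Montanari} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.

\bibitem{RT} P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.

\bibitem{Tao} T.~Tao, ``Szemer\'edi's regularity lemma revisited,'' arXiv:math/0504472.

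\bibitem{BC} V.~Bapst and A.~Coja-Oghlan, ``Harnessing the Bethe free energy,'' arXiv:1504.03975.

\bibitem{AKB} A.~Ashikhmin, G.~Kramer, and S.~ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak, ``Maximizing a monotone submodular function subject to a matroid constraint,'' \emph{SIAM J. Comput.}, vol.~40, 2011.

\bibitem{LP} E.~Lindskog and A.~Paulraj, ``A transmit diversity scheme for channels with intersymbol interference,'' in \emph{Proc. IEEE ICC}, 2000.

\bibitem{LX} Z.~Li and X.-G. Xia, ``A simple Alamouti space-time transmission scheme for asynchronous cooperative systems,'' \emph{IEEE Signal Process. Lett.}, vol.~14, 2007.

\bibitem{Cohen} J.~E. Cohen, Y.~Iwasa, G.~Rautu, M.~B. Ruskai, E.~Seneta, and G.~Zbaganu, ``Relative entropy under mappings by stochastic matrices,'' \emph{Linear Algebra Appl.}, vol.~179, 1993.

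\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.

\bibitem{Stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, 1959.

\bibitem{CCE} E.~A. Carlen and D.~Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol.~19, 2009.

\bibitem{Johnson} O.~Johnson, ``A conditional entropy power inequality for dependent variables,'' arXiv:math/0111021.

\bibitem{BBT} D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacity of a class of channels,'' \emph{Ann. Math. Statist.}, vol.~30, 1959.

\bibitem{ESZ} U.~Erez, S.~Shamai, and R.~Zamir, ``Capacity and lattice strategies for canceling known interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

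\bibitem{PZEK} T.~Philosof, R.~Zamir, U.~Erez, and A.~Khisti, ``Lattice strategies for the dirty multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{ZF} R.~Zamir and M.~Feder, ``On lattice quantization noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, 1996.

\end{thebibliography}
\end{document}
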